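# Sharp excitation thresholds for vortex rings and vortex ring solitons in a trapped Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest excitation energies of a three-dimensional trapped condensate at strong coupling $g$, without assuming any shape for the excited state. Every stationary mode with a nodal surface, and hence every vortex ring soliton, costs asymptotically at least $\hbar\omega_{\min}/\sqrt2$ per atom. This constant is optimal for nodal modes. The cheapest axially symmetric mode is a single vortex ring, whose cost is smaller by a factor of order $g^{-2/5}\ln g$. The cheapest mode of all is a vortex along a shortest diameter of the cloud. We also show that harmonic shaking needs a strain of order $\ln g$ to reach the soliton threshold.

## 1. Introduction

The nonlinear Schrödinger (NLS) equation of a trapped repulsive condensate has many stationary solutions, called nonlinear coherent modes. Some vanish on lines, as vortices and vortex rings do. Others vanish on surfaces, as ring solitons with or without axial circulation do [1–3].

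Yukalov, Novikov, Yukalova and Bagnato [1] approximated vortex ring solitons by optimized Hermite–Laguerre functions. They estimated the energy ratio of a vortex ring to an axial vortex as $E_R/E_L\sim\alpha$, where $\alpha=\omega_z/\omega_\perp$, and placed vortex ring solitons above both. This ordering was their explanation of why vortex rings are the first defects in a shaken trap.

Individual modes have been studied in more detail. Three-dimensional ring solitons have been computed numerically [4]. The equilibrium radius $R/\sqrt3$ of a vortex ring in a cloud of radius $R$ is known from formal asymptotics [5], as is the low energy of the transverse, or solitonic, vortex [6]. Bao and Ruan [7] found the excitation energy $\hbar\omega_{\min}/\sqrt2$ of the planar soliton by matched asymptotics and based a gap conjecture on it. Rigorous results include one-dimensional solitons [8], the construction of pinned vortex rings [9], and the competition between solitons and vortices in a strip [10].

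These works do not exclude cheaper modes of other shapes in a three-dimensional trap, for example modes in the dilute surface layer. A threshold requires a bound on all solutions, and to our knowledge no sharp bound of this kind has been proved.

Let $\Delta E$ be the energy per atom above the ground state with the same number of atoms, in units of $\hbar\omega_\perp$. Put
$$E_L=\tfrac52\,\varepsilon_g\ln\frac1{\varepsilon_g},\qquad \varepsilon_g=\Big(\frac{15\alpha g}{4\pi}\Big)^{-2/5}=\frac{l_\perp^2}{R^2}.\tag{1}$$
For $g\to\infty$, with $\alpha$ and the winding number $m$ fixed, we prove the following.

**(i)** Every nodal mode satisfies
$$\Delta E\ge\frac{\bar\omega}{\sqrt2}-o(1)\ge\frac{\min(1,\alpha)}{\sqrt2}-o(1),$$
where $\bar\omega$ is the mean trap frequency across the node, defined in (13). The constant is optimal. For $\alpha>3\pi\sqrt5/25\approx0.843$ and every $m$, there is an exact vortex ring soliton with $\Delta E\le3\pi\sqrt{10}/25+o(1)$.

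**(ii)** The infimum of $\Delta E$ over excited modes $\Psi(r,z)$ is $(\pi\alpha/\sqrt3+o(1))E_L$. Every such mode with this energy is a single, singly quantized vortex ring, of limiting radius $R/\sqrt3$ in the plane $z=0$. For winding number $m\ne0$ the infimum is $(m^2+o(1))E_L$.

**(iii)** The infimum over all excited modes is $(\min(1,\alpha)+o(1))E_L$. At this level the energy concentrates on a shortest diameter of the cloud.

**(iv)** Under any harmonic shaking, the excitation energy in the frame that follows the cloud is at most $C(e^{s(t)}-1)E_L$, where the accumulated strain $s(t)$ does not depend on $g$.

Section 2 derives exact sum rules. Section 3 uses them to show that every low-lying excited mode has a defect inside the cloud. Statement (i) is proved in Sec. 4, statements (ii) and (iii) in Sec. 5, and statement (iv) in Sec. 6.

## 2. Trap setup and sum rules

Lengths are measured in the transverse oscillator length $l_\perp$, and $g=4\pi Na_s/l_\perp$. The point $x=(x_1,x_2,z)$ has cylindrical coordinates $r,\varphi,z$, and $A={\rm diag}(1,1,\alpha)$. A mode is a critical point of
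$$E[\Psi]=\int\Big(\tfrac12|\nabla\Psi|^2+\tfrac12|Ax|^2|\Psi|^2+\tfrac g2|\Psi|^4\Big),\qquad\int|\Psi|^2=1 .$$
Modes are smooth and decay exponentially. A mode has winding number $m$ if $\Psi=u(r,z)e^{im\varphi}$, and $\Psi_m$ denotes the minimizer of this form with $u\ge0$. A mode is *excited* unless it equals $\Psi_0$ up to a constant phase.

A mode is *nodal* if it is real and changes sign, or if it has a winding number and $u$ is real and changes sign. All ring solitons and vortex ring solitons of Ref. [1] are of this type.

The energy space embeds compactly in $L^2\cap L^4$, so the Palais–Smale condition holds. Each symmetry class used below therefore contains a minimizer. If it contains exactly two, the mountain-pass theorem gives a third critical point, with energy at most the maximum along any path joining them. By symmetric criticality, all these critical points are modes.

For a mode with chemical potential $\mu$, set $\varepsilon=1/(2\mu)$ and $\Psi(x)=\sqrt{\mu/g}\,\psi(\sqrt\varepsilon\,x)$. Then
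$$-\nabla^2\psi+\varepsilon^{-2}(|\psi|^2-\rho)\psi=0,\qquad\rho=1-|Ax|^2 .\tag{2}$$
This is the Euler–Lagrange equation of
$$J[\psi]=\int\Big(\tfrac12|\nabla\psi|^2+\frac{|\psi|^4-2\rho|\psi|^2}{4\varepsilon^2}\Big).$$
We write
$$D=\{\rho>0\},\qquad K=\{\rho\ge\tfrac14\},\qquad\mathcal N=\int_D\rho=\frac{8\pi}{15\alpha}.$$
Let $U=D$ if $m=0$, and let $U$ be $D$ without the $z$ axis otherwise.

**Reference states.** Let $\eta_me^{im\varphi}$, with $\eta_m\ge0$, minimize $J$ at winding number $m$. We use three standard consequences of the comparison principle (cf. [11, 12]).

* (a) Every solution of (2) has $|\psi|\le\eta_0$. If it has winding number $m$, then $|\psi|\le\eta_m$.
* (b) As $\varepsilon\to0$, $\eta_0\to\sqrt{\rho_+}$ uniformly, with uniform exponential decay, and $\eta_m\to\sqrt\rho$ in $C^\infty_{\rm loc}(U)$.
* (c) $\eta_m^2+\varepsilon^2/r^2\ge c>0$ on $K$.

Fact (a) holds because $|\psi|$ is a subsolution. Fact (c) and the uniform limits follow by comparison with constant-coefficient problems on small balls. For the derivatives, subtract from $\eta_m$ its formal series in $\varepsilon^2$. The remainder obeys $-\varepsilon^2\nabla^2h+c(x)h=O(\varepsilon^k)$, with $c(x)$ locally bounded below by a positive constant and $k$ arbitrary.

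Put $\eta=\eta_m$ and $\psi=\eta e^{im\varphi}w$. Here $w$ is arbitrary if the reference is $m=0$, and $w=w(r,z)$ otherwise. The Lassoued–Mironescu splitting [13] reads
$$J[\psi]-J[\eta e^{im\varphi}]=\mathcal E=\int e,\qquad e=\frac{\eta^2}2|\nabla w|^2+\frac{\eta^4}{4\varepsilon^2}(1-|w|^2)^2 .\tag{3}$$

**Sum rules.** Multiplying (2) by $\bar\psi$ gives $J=-(4\varepsilon^2)^{-1}\int|\psi|^4$. Stationarity under dilations then gives $\int|\psi|^4=4\int(2\rho-1)|\psi|^2$. We subtract these identities from those of the reference state. The density deficit $\delta n=\eta^2-|\psi|^2$, which is nonnegative by (a), satisfies
$$\varepsilon^2\mathcal E=\frac14\int(\eta^2+|\psi|^2)\,\delta n=\int(1-2|Ax|^2)\,\delta n .\tag{4}$$
With $\Delta N=\int\delta n$, it follows that $\int|Ax|^2\delta n\le\Delta N/2$. Hence
$$\varepsilon^2\mathcal E\le\Delta N\le3\int_K\delta n .\tag{5}$$
At least a third of the missing atoms are thus missing from the bulk. For the reference $m=0$, (4) and (5) also give $\Delta N\le C\varepsilon^2\mathcal E$.

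For $m\neq0$ and $\psi=ue^{im\varphi}$ with $u$ real, the function $v=\sqrt r\,u$ solves
$$-v_{rr}-v_{zz}+(m^2-\tfrac14)r^{-2}v+\varepsilon^{-2}(v^2/r-\rho)v=0 .$$
Multiply by $v_r$ and integrate over the half-plane. There are no boundary terms, since $v=O(r^{|m|+1/2})$. Subtracting the result from the same identity for $\eta$ gives
$$\int\Big[(m^2-\tfrac14)\frac{\varepsilon^2}{r^3}+\frac{\eta^2+u^2}{4r}\Big]\delta n=\int r\,\delta n\le\Delta N .$$
By (c), the deficit cannot collect on the axis:
$$\int_K\frac{\delta n}{r}\le C\Delta N .\tag{6}$$

**Fixed number of atoms.** For modes with bounded $\Delta E$, and with the reference $\eta_0$, we claim that
$$\varepsilon/\varepsilon_g\to1,\qquad\Delta E=(1+o(1))\,\varepsilon\mathcal E/\mathcal N .\tag{7}$$
The splitting about $\Psi_0$ gives $\Delta E\ge\frac g2\int(|\Psi|^2-\Psi_0^2)^2$. Since $\mu=E+\frac g2\int|\Psi|^4$, this implies $\mu-\mu_0=O(\sqrt{\mu_0})$. For every mode $\int|\psi|^2=2g\varepsilon^{5/2}$, and for the ground state this tends to $\mathcal N$. Therefore $\varepsilon/\varepsilon_g\to1$ and $\Delta N\to0$.

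By scaling, $\Delta E=\varepsilon(J[\psi]-J_*)/\int|\psi|^2$, where $J_*$ is the minimum of $J$ at the norm of $\psi$. Testing with a multiple of $\eta_0$ gives
$$0\le J_*-J[\eta_0]\le C\varepsilon^{-2}(\Delta N)^2\le C\Delta N\,\mathcal E=o(\mathcal E),$$
which proves (7).

For upper bounds we use trial factors $|w|\le1$ with $\int\eta^2(1-|w|^2)=O(\varepsilon)$. Normalizing $\Psi_mw$ multiplies it by $1+O(\varepsilon)$. By (3), the normalized function has
$$E\le E[\Psi_m]+(1+o(1))\frac{\varepsilon}{\mathcal N}\big(\mathcal E[w]+O(1)\big).\tag{8}$$

As a first application, take the reference $\eta_0$ and $w=\min(1,r/\varepsilon)e^{im\varphi}$. This gives $\Delta E[\Psi_m]\le(m^2+o(1))E_L$. Conversely, at winding number $m$, minimizing over $|w|$ pointwise gives
$$e\ge\frac{m^2\eta_0^2}{2r^2}-\frac{m^4\varepsilon^2}{4r^4}.$$
Integration over $r>\varepsilon$, $|z|<1/\alpha$ yields the matching lower bound. This proves the last sentence of (ii), which is the familiar energy of an axial vortex.

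## 3. Coherent modes at strong coupling

All limits below are taken along subsequences.

**A defect must remain in the bulk.** Consider excited modes with the reference $\eta_0$, or nodal modes with the reference $\eta_m$, $m\ne0$. We show that $|w|$ cannot tend to $1$ locally uniformly in $U$.

Suppose that it does, and write $w=|w|e^{i\vartheta}$. If $m=0$, the phase is single-valued on each ellipsoid $\{\rho>\delta\}$ for small $\varepsilon$. If $m\ne0$, it is constant. The equation for $w$ becomes ${\rm div}(\eta^2|w|^2\nabla\vartheta)=0$ together with
$$-{\rm div}\big(\eta^2\nabla(1-|w|)\big)+\varepsilon^{-2}\eta^2|w|\,\delta n=\eta^2|w||\nabla\vartheta|^2 .$$
Integration against a cutoff gives, for $K_1\Subset K_2\Subset U$,
$$\int_{K_1}\delta n\le C\varepsilon^2\Big(\int_{K_2}|\nabla\vartheta|^2+\Delta N\Big).\tag{9}$$

For $m\ne0$, split $K$ at $r=\delta$. Then (5), (6) and (9) give $\Delta N\le(C\delta+C_\delta\varepsilon^2)\Delta N$, which is impossible for small $\delta$ and $\varepsilon$.

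For $m=0$, (5) and (9) give $\mathcal E\le C\int_{K_2}|\nabla\vartheta|^2$. After subtraction of constants, $\vartheta/\sqrt{\mathcal E}$ converges weakly in $H^1_{\rm loc}(D)$ to a function $f$ with
$${\rm div}(\rho\nabla f)=0,\qquad\int_D\rho|\nabla f|^2\le2 .$$
Fix a smooth nondecreasing $\chi$ with $\chi=0$ below $1$ and $\chi=1$ above $2$, and test with $\chi(\rho/\delta)\arctan f$. Since $\int\rho|\nabla\chi(\rho/\delta)|^2$ is bounded, the cutoff term is at most $C(\int_{0<\rho<2\delta}\rho|\nabla f|^2)^{1/2}$, which tends to zero. So $f$ is constant. Rellich's theorem and Caccioppoli's inequality now give $\int_{K_2}|\nabla\vartheta|^2=o(\mathcal E)$, a contradiction.

**The limiting defect.** Add a periodic variable $\theta$ of period one, and give $U\times S^1$ the metric $\eta^2(dx^2+d\theta^2)$. In four dimensions, $e\,dx\,d\theta$ is then exactly the unweighted Ginzburg–Landau energy measure of $w$. By (b), these metrics converge smoothly on compact sets.

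We can therefore use two published theorems on solutions of $\varepsilon^2\nabla^2w=(|w|^2-1)w$, $|w|\le1$. Both allow smoothly converging metrics.

* **Pigati and Stern** [14, Theorem 1.1 and Corollary 1.5]. Suppose the energy is $O(|\ln\varepsilon|)$. Divided by $\pi|\ln\varepsilon|$, the energy measure converges to the weight of a stationary rectifiable varifold of codimension two, with density at least one, plus a smooth nonnegative density. The potential part of the energy stays locally bounded.
* **Hutchinson and Tonegawa** [15], in the Riemannian form of [16]. Suppose $w$ is real and the energy is $O(1/\varepsilon)$. Multiplied by $3\varepsilon/(2\sqrt2)$, the energy measure, together with the tangent planes of the level sets, converges to a stationary integral varifold of codimension one. Its multiplicity is even almost everywhere off the jump set of $\lim w$.

In both cases $|w|\to1$ locally uniformly off the support. By the previous step, the varifold is therefore **not zero**.

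The limit is invariant in $\theta$. It thus defines a rectifiable measure $\nu$ in $U$, of dimension $k=1$ or $k=2$, with
$$\lim\frac{e\,dx}{\pi|\ln\varepsilon|}\ge\rho\,\nu\quad(k=1),\qquad\lim\varepsilon e\,dx=\frac{2\sqrt2}3\rho^{3/2}\nu\quad(k=2).\tag{10}$$
By upper semicontinuity of the density, $\nu$ dominates the Hausdorff measure $\mathcal H^k$ on its support $S$. With $T$ denoting the tangent space of $S$, stationarity reads
$$\int\rho^\beta\Big({\rm div}_TX+\beta\,\frac{X\cdot\nabla\rho}{\rho}\Big)d\nu=0,\qquad\beta=\frac{k+1}2,\tag{11}$$
for vector fields $X$ compactly supported in $U$.

**Equation (11) holds for all $C^1$ fields.** First let $m\ne0$, so that $S$ is a surface of revolution. Take $X=\zeta\,\chi(r/\delta)\,\mathbf e_r$, with a cutoff $\zeta\ge0$ supported in $D$. The term containing $\chi'$ is nonnegative, and ${\rm div}_T\mathbf e_r=1/r$. Hence $1/r$ is locally $\nu$-integrable in $D$, and the error made by cutting any field off near the axis tends to zero. From now on $S$ is the support in $D$.

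Next, for any $m$, take $X=\chi(\rho/\delta)\nabla\rho$. Again the term containing $\chi'$ is nonnegative, so
$$\int\rho^{\beta-1}|\nabla\rho|^2d\nu\le C\int\rho^\beta d\nu .$$
Thus $\int\rho^{\beta-1}d\nu<\infty$, and the error made by a cutoff near $\partial D$ also tends to zero.

## 4. Vortex ring solitons

Take nodal modes. For the lower bound we may assume that $\Delta E$ is bounded. Since $J[\eta_me^{im\varphi}]\ge J[\eta_0]$, (7) gives $\Delta E\ge(1-o(1))\varepsilon\mathcal E/\mathcal N$ with the reference $\eta_m$. Section 3 therefore applies with $k=2$.

We prove that the dark surface $S$, with unit normal $\mathbf n$, satisfies
$$\int_D\rho\,dx\le\frac43\int_S\frac{\rho^{3/2}}{|A\mathbf n|}\,d\mathcal H^2 .\tag{12}$$
The method is integration along normals, as in the Heintze–Karcher inequality [17]. Using different powers of $\rho$ on the two sides makes the bound sharp.

**Step 1: a maximum principle** (cf. [18]). Let $p\in\bar S$, and let $F$ be smooth, with $F(p)=0$, $\nabla F(p)\ne0$, and $F\ge0$ on $S$ near $p$. Then, at $p$,
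$${\rm tr}_{\nabla F^\perp}{\rm Hess}\,F+\frac32\frac{\nabla F\cdot\nabla\rho}\rho\ge0\quad\text{if }p\in D,\qquad\nabla F\cdot\nabla\rho\ge0\quad\text{if }p\in\partial D .$$

To see this, add $|x-p|^4$ to $F$, so that the minimum is strict. Insert $X=(\kappa-F)_+^2\nabla F$, restricted to a neighbourhood of $p$, in (11). The integrand is $\rho^{3/2}(\kappa-F)_+^2$ times
$$-\frac{2|\nabla_TF|^2}{\kappa-F}+{\rm tr}_T{\rm Hess}\,F+\frac32\frac{\nabla F\cdot\nabla\rho}\rho .$$
If the claim failed, this expression would be negative on $S\cap\{F<\kappa\}$ for small $\kappa$. For $p\in D$, the last two terms have a negative sum when $T$ is close to $\nabla F^\perp$, and the first term dominates otherwise. For $p\in\partial D$, the last term tends to $-\infty$. The set has positive measure, so this contradicts (11).

**Step 2: nearest points are interior.** For $x\in D\setminus S$, let $d(x)$ be the distance to $\bar S$, and let $p$ be a nearest point. If $p\in\partial D$, concavity gives $\nabla\rho(p)\cdot(x-p)\ge\rho(x)>0$. Then $F=|\cdot-x|^2-d(x)^2$ violates Step 1. Hence $p\in D$.

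**Step 3: the Jacobian of the map $x\mapsto p$.** Off $\bar S$, the function $d$ is locally semiconcave, so it is twice differentiable almost everywhere. At such a point put $\mathbf n=\nabla d$, and let $\lambda_1,\lambda_2$ be the eigenvalues of ${\rm Hess}\,d$ on $\mathbf n^\perp$. The map $p=x-d\nabla d$ has two-dimensional Jacobian $|j_1j_2|$, where $j_i=1-d\lambda_i$.

Let $P$ be the linear map that annihilates $\mathbf n$ and multiplies the two eigendirections by arbitrary numbers $b_1,b_2$. For $p+v\in S$ we have $|x+Pv-p-v|\ge d(x+Pv)$. Hence, for any $\kappa>0$,
$$F(p+v)=|x+Pv-p-v|-d(x)-\tfrac12\sum_{i=1}^2(\lambda_i-\kappa)b_i^2v_i^2$$
is nonnegative on $S$ near $p$. Its expansion is
$$F=-\mathbf n\cdot v+\tfrac12\sum_i\Big[\frac{(b_i-1)^2}{d}-(\lambda_i-\kappa)b_i^2\Big]v_i^2+O(|v|^3).$$
Step 1, with $\kappa\to0$, gives
$$\sum_i(j_ib_i^2-2b_i+1)\ge\tfrac32y,\qquad y=\frac{(x-p)\cdot\nabla\rho(p)}{\rho(p)}>-1 .$$
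Since the $b_i$ are arbitrary, $j_i>0$. Choosing $b_i=1/j_i$ and using $\ln j\ge1-1/j$, we obtain
$$j_1j_2\ge e^{3y/2}\ge(1+y)^{3/2}.$$

**Step 4: integration along normals.** At almost every $p$, the set $S$ has a tangent plane. Every $x$ with nearest point $p$ then lies on the normal line $x=p+t\mathbf n$. Up to a null set, $D\setminus S$ is a countable union of sets on which $x\mapsto p$ is Lipschitz. The coarea formula [19, 3.1.8 and 3.2.22] therefore gives
$$\int_D\rho\le\int_Sd\mathcal H^2(p)\int\frac{\rho_+(p+t\mathbf n)}{(1+y)^{3/2}}\,dt .$$

On the normal line, $y=bt$ with a constant $b$, and $\rho=\rho(p)(1+bt)-|A\mathbf n|^2t^2$. Substitute
$$\tau=\frac{|A\mathbf n|\,t}{\sqrt{\rho(p)(1+bt)}},\qquad\gamma=\frac{b\sqrt{\rho(p)}}{|A\mathbf n|}.$$
The inner integral becomes
$$\frac{\rho(p)^{3/2}}{|A\mathbf n|}\int_{-1}^1(1-\tau^2)\Big(1+\frac{\gamma\tau}{\sqrt{4+\gamma^2\tau^2}}\Big)d\tau=\frac43\,\frac{\rho(p)^{3/2}}{|A\mathbf n|},$$
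whatever the value of $b$. This proves (12).

**The energy bound.** The number $|A\mathbf n|$ is the trap frequency in the direction $\mathbf n$. Define its energy-weighted harmonic mean by
$$\frac1{\bar\omega}=\frac1{\mathcal E}\int e\,\frac{|\nabla w|}{|A\nabla w|},\qquad\min(1,\alpha)\le\bar\omega\le\max(1,\alpha).\tag{13}$$
Then (10) and (12) give
$$\liminf\frac{\Delta E}{\bar\omega}\ge\frac{2\sqrt2}3\cdot\frac34=\frac1{\sqrt2},$$
which is the bound in (i). For a node parallel to the axis, as assumed in Ref. [1], $\bar\omega\to1$ at every aspect ratio.

**Optimality.** Take $w=\tanh(hz/\sqrt2\varepsilon)$, where $h$ is a smooth positive approximation of $\sqrt{\rho_+}$. Let $\varepsilon\to0$ and then $h\to\sqrt{\rho_+}$. In this limit
$$\varepsilon\mathcal E\to\frac{2\sqrt2}3\int_{z=0}\rho_+^{3/2}=\frac{\alpha\mathcal N}{\sqrt2}.$$
By (8), the minimizer with winding number $m$ and $u$ real and odd in $z$ has $\Delta E\le\alpha/\sqrt2+o(1)$. Likewise, the real minimizer odd in $x_1$ has $\Delta E\le1/\sqrt2+o(1)$. One of the two attains the bound.

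**Exact vortex ring solitons.** Fix $m$, and take $u$ real and even in $z$. The only minimizers in this class are $\pm\Psi_m$. They are joined by the path
$$w=\tanh\frac{h\,(r-c)}{\sqrt2\,\varepsilon},\qquad-\infty\le c\le\infty .$$
By (8), the mountain-pass mode has
$$\limsup\Delta E\le\frac{2\sqrt2}{3\mathcal N}\max_{0\le c\le1}\Big[2\pi c\cdot\frac{3\pi}{8\alpha}(1-c^2)^2\Big]=\frac{3\pi\sqrt{10}}{25}\approx1.19 .\tag{14}$$
It is nodal, because by the splitting a solution of one sign is a minimizer.

If its dark surface lay in the plane $z=0$, evenness of $u$ would force multiplicity at least two. Then (12) would give $\liminf\Delta E\ge\sqrt2\alpha$, which contradicts (14) for $\alpha>3\pi\sqrt5/25$.

Suppose next that $S$ contains no circle of that plane. Then the nonempty part $S\cap\{z>0\}$ satisfies (11) by itself off the axis, and hence everywhere by Sec. 3. The choice $X=\mathbf e_z$ gives $\int_{z>0}z\rho^{1/2}d\nu=0$, which is impossible.

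The mode thus has circulation $m$ and a nonplanar dark surface of revolution that meets the midplane in a ring. This is the sense in which we call it a vortex ring soliton. Statement (i) is proved.

By (7), these modes and the vortices $\Psi_m$ have $\mu/\mu_0\to1$. The approximate spectrum of Ref. [1] gives instead the limit $(5/4)^{2/5}$ for one ring with $m=1$, and $(9/8)^{2/5}$ for the vortex with $m=2$. It therefore overestimates $\mu-\mu_0$ for these modes by an unbounded factor.

## 5. Vortex rings and vortices

Take excited modes with $\Delta E=O(E_L)$ and the reference $\eta_0$. Section 3 applies with $k=1$. By (7) and (10),
$$\liminf\frac{\Delta E}{E_L}\ge\frac{3\alpha}4M,\qquad M=\int\rho\,d\nu .\tag{15}$$
Put $L=\nu(D)$, which is finite by Sec. 3. Constant fields and the field $X=x$ in (11) give
$$\int x\,d\nu=0,\qquad\int|Ax|^2d\nu=\frac L3,\qquad M=\frac{2L}3 .\tag{16}$$

Every nonempty part of $S$ that is both open and closed in $S$ satisfies (11) and (16) separately. It therefore contains a point with $|Ax|^2\le1/3$, and by the monotonicity formula its mass is bounded below. So $S$ has finitely many connected components, each satisfying (16).

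**The lowest mode without symmetry.** Let $a=1/\max(1,\alpha)$ be the shortest semi-axis of $D$. We show that each component has $L\ge2a$. Assume that $S$ is connected, and put $I=\int|x|^2d\nu$. By (16),
$$I\ge a^2L/3 .\tag{17}$$

Let $S'\subset S$ be a connected Borel set and let $p$ lie in its closure. The part of $S'$ within distance $t$ of $p$ has mass at least $\min(t,\nu(S'))$. Hence
$$\int_{S'}|x-p|^2d\nu\le\tfrac13\nu(S')^3 .\tag{18}$$

If $\bar S$ contains a point $p\in\partial D$, then $|p|\ge a$. Equations (16) and (18) give $La^2+I\le L^3/3$, and (17) yields $L\ge2a$.

Otherwise $S$ is a compact connected set of finite length, so any two of its points are joined by a rectifiable arc [20]. Order the points by their distance along $S$ from a base point, breaking ties lexicographically. Each initial set $S_x=\{x'\preceq x\}$ is connected. Since $\nu$ has no atoms, $\nu(S_x)$ is uniformly distributed on $[0,L]$. By (18),
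$$2LI=\iint|x-x'|^2d\nu\,d\nu\le\frac23\int\nu(S_x)^3d\nu(x)=\frac{L^4}6 .$$
With (17), this again gives $L\ge2a$.

In both cases, equality requires ${\rm diam}\,S=L$ and $|Ax|=|x|/a$ on $S$. So $S$ is then a shortest diameter with density one. In general $M\ge4a/3$, and (15) gives
$$\Delta E\ge(\min(1,\alpha)-o(1))E_L .$$

For $\alpha\ge1$, this value is attained by $\Psi_1$. For $\alpha<1$, minimize in the class
$$\Psi(x_1,-x_2,z)=-\overline{\Psi(x)},\qquad\Psi(x_1,x_2,-z)=\overline{\Psi(x)} .$$
The minimizer vanishes on the $x_1$ axis, so it is excited. The trial factor $w=(x_2+iz)/\max(|x_2+iz|,\varepsilon)$ has $\mathcal E=(4\pi/3+o(1))|\ln\varepsilon|$. By (8), $\Delta E\le(\alpha+o(1))E_L$. This proves (iii).

**The lowest axially symmetric mode.** For $w=w(r,z)$, the equation implies, locally in $D$,
$$\partial_r\big[r(e-\eta^2|w_r|^2)\big]-\partial_z\big[r\eta^2\,{\rm Re}\,\bar w_rw_z\big]=e+r\,O(e),$$
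where the last term comes from derivatives of $\eta$. Integration against a cutoff $\zeta(r,z)$ gives $\int\zeta\,e\,r^{-1}dx\le C\mathcal E$. Hence $\nu$ gives no mass to the axis.

Each component of $S$ is invariant under rotations and has finite length, so it is a circle. By (16), this circle has $z=0$ and $r=1/\sqrt3$. Therefore
$$M\ge M_R=\frac{4\pi}{3\sqrt3},\qquad\Delta E\ge\Big(\frac{\pi\alpha}{\sqrt3}-o(1)\Big)E_L .\tag{19}$$

To attain this value, work in the class $\Psi(r,-z)=\overline{\Psi(r,z)}$, whose only minimizers are $\pm\Psi_0$. Join them by the path
$$w_c=\frac{f_c}{\max(|f_c|,\varepsilon)},\qquad f_c=\frac{r+iz-c}{r+iz+c},\qquad0\le c\le\infty .$$
The map $f_c$ sends the half-plane $r>0$ conformally onto the unit disc. So, for $0<c<\infty$,
$$\int\tfrac12|\nabla w_c|^2\,dr\,dz=\pi|\ln\varepsilon|+\pi .$$
The weight $2\pi r\eta^2$ is at most $M_R+o(1)$. It vanishes on the axis and at infinity, which makes the path continuous at its ends. The core has area $O(c^2\varepsilon^2)$ and lies near $r=c$, so by (b) the potential energy is bounded uniformly in $c$. The mountain-pass mode is therefore an excited mode that attains (19).

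**This mode is a single ring.** Take any axially symmetric modes attaining (19), so that $\mathcal E=(\pi M_R+o(1))|\ln\varepsilon|$. Choose points of the $(r,z)$ plane that converge to the limiting circle and have $|w|\le1/2$. They exist because these sublevel sets converge to $S$ [14].

Rescaling about them by $\varepsilon/\sqrt\rho$ gives an entire planar Ginzburg–Landau solution $W$ with $0<\int(1-|W|^2)^2<\infty$. By the theorem of Brezis, Merle and Rivière [21], this integral equals $2\pi\ell^2$, where $\ell$ is the degree of $W$ at infinity. In particular $\ell\ne0$.

Let $\mathcal E(t)$ be the energy in the solid torus of radius $t$ about this core, and let $\Pi(t)$ be its potential part. The planar Pohozaev identity gives
$$t\,\mathcal E'(t)\ge2\Pi(t)-Ct\,\mathcal E .$$
For any $\kappa>0$, we have $2\Pi(t)\ge\pi M_R\ell^2-\kappa$ once $t/\varepsilon$ is large. Integration up to $t=1/|\ln\varepsilon|$ shows that the core costs at least $(\pi M_R\ell^2-o(1))|\ln\varepsilon|$. Hence $\ell=\pm1$.

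A second core at a distance $\Lambda\gg\varepsilon$ would double this cost. One uses two disjoint tori for $t<\Lambda/2$, and one torus containing both cores for $t>2\Lambda$. So there is only one core.

Finally, a solution of degree $\pm1$ with finite potential energy is the standard radial vortex [22], which has one nondegenerate zero. Thus, in any fixed compact part of $D$ containing $K$, the mode has exactly one circle of zeros for large $g$. This proves (ii).

## 6. Generation by trap shaking

Let the condensate start in $\Psi_0$ and evolve in a potential $\frac12x\cdot Q(t)x+\mathbf f(t)\cdot x$ that is smooth in time. This covers the shifted and tilted vibrating trap of Ref. [1], at any amplitude.

We remove the overall motion by the known affine transformation [23]. Solve
$$\ddot q=-Qq-\mathbf f,\qquad\ddot B=-QB+\frac{B^{-T}A^2}{\det B},$$
starting at rest from $q=0$, $B=1$. The last force derives from the repulsive potential $1/\det B$, so $B$ stays invertible. Since $B^T\ddot B$ is symmetric, so is $\dot BB^{-1}$. We can therefore put
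$$\Psi=(\det B)^{-1/2}e^{i\Theta}\,\Phi(\xi,t),\qquad\xi=B^{-1}(x-q),\qquad\nabla_x\Theta=\dot q+\dot B\xi .$$
With a suitable time-dependent constant in $\Theta$, the NLS equation becomes
$$i\det B\;\partial_t\Phi=-\tfrac12{\rm div}(G\nabla\Phi)+\tfrac12|A\xi|^2\Phi+g|\Phi|^2\Phi,\qquad G=\det B\,(B^TB)^{-1}.$$
The drive now enters only through the kinetic term and the rate of time.

Let $\kappa_\pm\ge0$ be the smallest numbers with $-\kappa_-G\le\dot G\le\kappa_+G$. Define the accumulated strain
$$s(t)=\int_0^t(\kappa_++\kappa_-)\,dt',$$
which does not involve $g$. Let $E_G$ be the energy with kinetic term $\frac12\nabla\bar\Phi\cdot G\nabla\Phi$, and let $E_{TF}$ be the minimum of the energy without any kinetic term.

The kinetic part of $E_G$ is at most $E_G-E_{TF}$. Hence
$$\frac{dE_G}{dt}=\frac12\int\nabla\bar\Phi\cdot\dot G\nabla\Phi\le\kappa_+(E_G-E_{TF}).$$
Moreover, $G\ge e^{-\int\kappa_-}$, so $E[\Phi]-E_{TF}\le e^{\int\kappa_-}(E_G-E_{TF})$. Gronwall's inequality gives, for every $g>0$,
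$$\Delta E[\Phi(t)]\le\big(e^{s(t)}-1\big)\big(E[\Psi_0]-E_{TF}\big).\tag{20}$$

The last factor is $O(E_L)$ [24], as the scaled trial function $\min(\sqrt{\rho_+},\varepsilon^{-1/3}\rho_+)$ shows. This proves (iv).

A fixed shaking protocol therefore supplies the co-moving state with at most an energy of vortex order. By (i), that state can become a nodal mode only if
$$s(t)\ge\tfrac25\ln g-\ln\ln g-O(1).$$

## 7. Conclusion

At strong coupling, the lowest excitation energies per atom are as follows.

| Class of modes | Lowest $\Delta E$ | Attained by |
|---|---|---|
| All excited modes | $\min(1,\alpha)\,E_L$ | vortex on a shortest diameter |
| Excited modes $\Psi(r,z)$ | $(\pi\alpha/\sqrt3)\,E_L$ | one vortex ring |
| Winding number $m\ne0$ | $m^2E_L$ | axial vortex |
| Nodal modes, including vortex ring solitons | $\min(1,\alpha)/\sqrt2$ | planar soliton |

Every vortex ring soliton costs more than the vortex ring, by a factor at least of order $g^{2/5}/\ln g$, at every aspect ratio. The estimate $E_R/E_L\sim\alpha$ of Ref. [1] becomes the exact limit $\pi\alpha/\sqrt3$, so the ring is cheaper than the axial vortex for $\alpha<\sqrt3/\pi$. The stationary ring is never the lowest excited mode, since in a prolate trap the transverse vortex is cheaper by the factor $\sqrt3/\pi$. The gap value of Ref. [7] holds in this limit for all real modes, and fails for complex ones.

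Statements (i)–(iii) are asymptotic, and we give no rate of convergence. For the parameters of Ref. [1], $\ln(1/\varepsilon_g)\approx3.1$, so corrections may be substantial. For $\alpha\le3\pi\sqrt5/25$ the soliton bound holds, but we have not shown that the mode in (14) is ring-shaped. Finally, (20) excludes the early formation of stationary solitons in the co-moving frame, but it does not prove that shaking nucleates vortex rings. The evidence for that remains numerical [1].
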